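\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage{times}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The number of derivatives needed in the GGR theorem]{The number of derivatives needed in the GGR theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the GGR Theorem, a function with $n-1$ Peano derivatives at a point has an $n$-th one as soon as $n$ backward shifts of its $n$-th Riemann derivative exist there. Catoiu and Fejzi\'c lowered the number of conditions to about $n/2$. We prove that the least number of these shifts that suffices has order $n/\log n$. Almost every set of $Cn/\log n$ shifts suffices, and no set of $cn/\log n$ shifts does, even for continuous functions. When no lower order differentiability is assumed, we show that $n+\Theta(n/\log n)$ of the $n(n+1)/2$ GGR derivatives of orders up to $n$ are needed to characterize the $n$-th Peano derivative.
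\end{abstract}
\maketitle

\noindent
For a real function $f$, a point $x_0$, a positive integer $n$ and an integer $k$, put
\[
D_{n,k}(h)(f)=\sum_{j=0}^n(-1)^j\binom nj f(x_0+(k-j)h),\qquad
\mathscr D_{n,k}f(x_0)=\lim_{h\to0}\frac{D_{n,k}(h)(f)}{h^n}.
\]
Thus $\mathscr D_{n,n}$ is the $n$-th Riemann derivative, and the other $\mathscr D_{n,k}$ are its shifts. Those with $1\le k\le n$ will be called the \emph{GGR derivatives} of order $n$, after Ginchev, Guerraggio and Rocca. More generally, a \emph{difference} is a finite sum $\sum a_jf(x_0+b_jh)$ with non-zero coefficients $a_j$ and distinct \emph{nodes} $b_j$. It has \emph{order at least $n$} if it annihilates the polynomials of degree less than $n$.

The function $f$ is $n$ times \emph{Peano differentiable} at $x_0$ if $f(x_0+h)=p(h)+o(h^n)$ for a polynomial $p$ with $p(0)=f(x_0)$. In that case all $\mathscr D_{j,k}f(x_0)$ with $j\le n$ exist. We are concerned with the converse. Call a set $K$ of integers \emph{$n$-sufficient} if every $f$ that is $n-1$ times Peano differentiable at $x_0$, and for which $\mathscr D_{n,k}f(x_0)$ exists for all $k\in K$, is $n$ times Peano differentiable at $x_0$.

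The GGR Theorem \cite{AC} says that $\{1,\dots,n\}$ is $n$-sufficient. The Generalized GGR Theorem of Catoiu and Fejzi\'c \cite[Theorem 0.1]{CF} asks only for the limits of $D_k(h)(f)/h^n$ with $\lceil n/2\rceil\le k\le 2\lfloor n/2\rfloor$, where $D_k$ is any difference of order at least $n$ whose nodes are integers in $[-\lfloor n/2\rfloor,k]$ and include $k$. It therefore gives $n$-sufficient sets with $n/2+O(1)$ elements.

\medskip
Our main result determines the order of magnitude of the smallest such set. Its two parts are proved in Sections~\ref{S3} and~\ref{S4}.

\begin{theorem}[The Sparse GGR Theorem]\label{T1}
There are an absolute constant $C$ and, for each $B\ge1$, a constant $c_B>0$ with the following properties.
\begin{enumerate}
\item[(i)] For large $n$, all but a proportion at most $e^{-n/\log n}$ of the subsets of $\{1,\dots,n\}$ with $\lceil Cn/\log n\rceil$ elements are $n$-sufficient.
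\item[(ii)] For $n$ large in terms of $B$, no set of at most $c_Bn/\log n$ integers in $[-Bn,Bn]$ is $n$-sufficient. The counterexample can be taken continuous on $\mathbb R$ and infinitely differentiable away from $x_0$.
\end{enumerate}
\end{theorem}

The original form of the GGR Theorem assumes no Peano differentiability and uses the GGR derivatives of all orders up to $n$. Let $M(n)$ be the least number of these $n(n+1)/2$ derivatives whose joint existence is equivalent, for all $f$, to $n$ times Peano differentiability at $x_0$. Applying \cite{CF} in each order gives $M(n)\le n^2/4+O(n)$.

\begin{theorem}\label{T2}
There are absolute constants $c',C'>0$ such that, for large $n$,
\[
n+c'\frac n{\log n}\le M(n)\le n+C'\frac n{\log n}.
\]
\end{theorem}

The third theorem involves no random choice. It removes a fixed proportion of the conditions from every system allowed in the Generalized GGR Theorem.

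\begin{theorem}\label{T3}
There is an absolute $\delta>0$ such that the following hold for large $n$.
\begin{enumerate}
\item[(i)] Every subset of $\{1,\dots,n\}$ with at least $(1-\delta)n$ elements is $n$-sufficient.
\item[(ii)] The Generalized GGR Theorem remains true when the limits of $D_k(h)(f)/h^n$ are assumed to exist only for $\lceil n/2\rceil\le k\le\lceil(1-\delta/2)n\rceil$.
\end{enumerate}
\end{theorem}

We do not find the best constants, and the sets in Theorem~\ref{T1}(i) are not explicit. We also do not know whether $O(n/\log n)$ \emph{consecutive} shifts suffice, or whether the restriction to $[-Bn,Bn]$ in Theorem~\ref{T1}(ii) can be dropped.

\subsection*{Characters}
A \emph{character} is a completely multiplicative function $\chi:\mathbb Z\to\mathbb C$ that vanishes at $0$ and nowhere else. Write
\[
\nabla^n\chi(k)=\sum_{j=0}^n(-1)^j\binom nj\chi(k-j).
\]
Proposition~\ref{P1} shows that a finite set $K$ is $n$-sufficient if the equations $\nabla^n\chi(k)=0$, $k\in K$, have no solution with $2^{n-1}<|\chi(2)|\le2^n$. On the other hand, a solution with $|\chi(m)|=|m|^n$ produces a counterexample.

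\begin{example}
{\rm Let $n=3$. The equation for $k=2$ is $\chi(2)=3+\chi(-1)$, so $\chi(2)$ is $2$ or $4$, and $\{2\}$ is $3$-sufficient, as was found in \cite{CF}. The equation for $k=3$ is $\chi(3)=3\chi(2)-3$. Its solution $\chi(2)=-8$, $\chi(3)=-27$ underlies the proof in \cite{ACF2} that $\{3\}$ is not $3$-sufficient.}
\end{example}

Apart from a sign, a character is determined on $[-n,n]$ by its values at the $\pi(n)\sim n/\log n$ primes up to $n$. This is where the quantity $n/\log n$ comes from.

\subsection*{An outline of the proof}
There are two fundamental lemmas. The first, Theorem~\ref{F1}, says that a combination of $r$ shifted rows of binomial coefficients can exhibit strong cancellation at fewer than $r$ points. It is used for both the upper and the lower bounds.

The second, Theorem~\ref{F2}, is the main step. It says that a character of the relevant size which satisfies all but $\delta n$ of the $n$ equations is a power on $(-n/2,n/2]$. Its proof compares the dilations by $2$ and by $3$, using complex analysis. Consequently a random equation excludes any given unwanted character with probability at least $\delta$, and B\'ezout's inequality shows that $O(\pi(n))$ random equations exclude all of them.

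For the lower bound we start from the character $|m|^{n+it}$, which solves every equation up to an exponentially small relative error. We remove the error by rotating its values at large primes.

\subsection*{The context}
The GGR Theorem was conjectured in \cite{GGR}, verified for $n\le8$ in \cite{GGR,GR}, and proved by Ash and Catoiu in \cite{AC}. Ash, Catoiu and Fejzi\'c gave another proof in \cite{ACF1} and a version for forward shifts in \cite{ACF2}. These results, like that of \cite{CF}, use a number of $n$-th order conditions that is linear in $n$. The lower bounds known to us concern single derivatives: for instance, $\{n\}$ is not $n$-sufficient when $n\ge3$ (see the account in \cite{F}).

With exponentially large nodes one derivative is enough, as Marcinkiewicz and Zygmund \cite{MZ} showed for the nodes $0,1,2,4,\dots,2^{n-1}$. Fejzi\'c \cite{F} classified the differences with geometric nodes that have this property, and Fejzi\'c and Freiling \cite{FF} classified those with three terms.

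Several of our tools are borrowed. The annulus $2^{n-1}<|\lambda|\le2^n$ is from \cite{F}, which extends \cite[Theorem 1.1]{CF}. Group algebras were brought to the subject by Ash, Catoiu and Chin \cite{ACC}, and multiplicative counterexamples occur in \cite{ACF2,CF}. The comparison in the proof of Theorem~\ref{F1} is a discrete form of Smith's improvement theorem for Descartes systems \cite{S}. The random selection in Proposition~\ref{P2} follows the idea of the correct test sequences of Heintz and Schnorr \cite{HS}.

\section{The first fundamental lemma}\label{S1}

We set $\binom nk=0$ unless $0\le k\le n$, and record the elementary bound
\begin{equation}\label{ratio}
\binom nk\le\frac{n^{|j|}}{|j|!}\binom n{k+j}\qquad(0\le k+j\le n).
\end{equation}
Sign changes of a real sequence are counted after deleting its zeros.

\begin{theorem}\label{F1}
Let $1\le r\le n$, let $K$ be a set of at most $r$ integers, and let $v(m)=\sum_{k\in K}c_k\binom n{k-m}$ for $m\in\mathbb Z$, where $c_k\in\mathbb C$. Put $\Lambda=(11n/r)^{2r}$.
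\begin{enumerate}
\item[(i)] If the $c_k$ are real, then $v$ has fewer than $r$ sign changes.
\item[(ii)] For each $k_0\in K$, there are fewer than $r$ integers $m$ with $\Lambda|v(m)|<|c_{k_0}|\binom n{k_0-m}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is classical: $v$ is obtained from $(c_k)$ by adding neighboring terms $n$ times, and this operation does not increase the number of sign changes.

For (ii) we may assume $|K|=r\ge2$. It is enough to show that
\begin{equation}\label{sample}
|c_{k_0}|\le\Lambda\max_a|v(m_a)|\Big/\binom n{k_0-m_a}
\end{equation}
whenever $m_1<\dots<m_r$ and $0\le k_0-m_a\le n$ for all $a$.

Suppose first that $K$ consists of consecutive integers. After a translation and the substitution $x=-m$, the sum becomes $q(x)=\sum_{s<r}b_s\binom n{x-s}$. Let $n'=n+r-1\le2n$. For $0\le x\le n'$ we have $q(x)=\binom{n'}xR(x)$ with $R$ a polynomial of degree less than $r$, and $\binom{n'}x\ge\binom n{x-s}$ for $0\le s<r$. Hence $|R|$ is bounded at the $r$ sample points by the maximum $\mu$ in \eqref{sample}. Lagrange's formula gives $|R|\le\mu(2n')^{r-1}/(r-1)!$ on $[0,n']$. Since $\sum q(x)z^x=(1+z)^n\sum b_sz^s$,
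\[
|b_s|=\Big|\sum_{x=0}^s\binom{-n}{s-x}\binom{n'}xR(x)\Big|\le\frac{(2n')^s}{s!}\max_{[0,n']}|R|\le\Big(\frac{(4n)^r}{r!}\Big)^2\mu\le\Lambda\mu.
\]
This bounds all the coefficients, so the $r\times r$ sampling matrix is also invertible.

In general, let $K^*$ be the block of $r$ consecutive integers in which $k_0$ has the same rank as in $K$. Let $X$ be the matrix $\big(\binom n{k-m_a}\big)$ with rows $a$ and columns $\min K\le k\le\max K$. It has rank $r$ by the first case. It is a submatrix of a power of a non-negative bidiagonal matrix, so its minors are non-negative. Multiply it on the right by $(\eps^{(k-l)^2})_{k,l}$, where $0<\eps<1$, a matrix all of whose minors are positive \cite{K}. By the Cauchy--Binet formula, all minors of the product $X_\eps$ are positive, and $X_\eps\to X$ as $\eps\to0$.

Let $[I]$ be the maximal minor of $X_\eps$ on the columns $I$, and let $[I]_a$ be the minor on $r-1$ columns $I$ with row $a$ deleted. For columns $k<k'<k''$ outside a set $L$ of $r-2$ columns, the three-term Pl\"ucker relation is
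\[
[L,k,k'']\,[L,k']_a=[L,k,k']\,[L,k'']_a+[L,k',k'']\,[L,k]_a .
\]
Taking $k_0=k$ or $k_0=k''$, we see that $[I\setminus k_0]_a/[I]$ does not decrease when another element of $I$ moves toward $k_0$. Such moves lead from $K$ to $K^*$. Cramer's rule therefore gives
\[
|c_{k_0}|\le\sum_a\frac{[K\setminus k_0]_a}{[K]}\,|(X_\eps c)_a|\le\sum_a\frac{[K^*\setminus k_0]_a}{[K^*]}\,|(X_\eps c)_a| .
\]
As $\eps\to0$, the right side tends to the modulus of the $k_0$-th coefficient of the combination supported on $K^*$ that takes the values $(-1)^a|v(m_a)|$ at the $m_a$. The first case now gives \eqref{sample}.
\end{proof}

We shall use the theorem with $r=o(n)$, in which case $\Lambda=e^{o(n)}$.

\section{The second fundamental lemma}\label{S2}

Let $J$ be the set of the $n$ integers in $(-n/2,n/2]$.

\begin{theorem}\label{F2}
There is $\delta\in(0,1)$ such that the following holds for large $n$. Let $\chi$ be a character with $2^{(1-\delta)n}\le|\chi(2)|\le2^n$, and suppose that $\nabla^n\chi(k)\ne0$ for at most $\delta n$ values $k\in\{1,\dots,n\}$. Then there is an integer $j<n$ such that $\chi(m)=m^j$ on $J$.
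\end{theorem}

The proof occupies this section. Consider functions $g$ on a fixed set, depending on a parameter $N\to\infty$. We call $g$ \emph{$N$-moderate} if $\limsup N^{-1}\log\sup_Q|g|\le0$ for every compact subset $Q$, and \emph{$N$-negligible} if each of these upper limits is negative. The prefix is omitted when $N=n$.

\begin{lemma}\label{L1}
Let $g$ be holomorphic and $N$-moderate on a connected open set $\Omega$, and let $I\subset\Omega$ be a non-degenerate closed segment. Then $g$ is $N$-negligible on $\Omega$ if either
\begin{enumerate}
\item[(i)] $g$ is $N$-negligible on $I$, or
\item[(ii)] $I$ is real, and $\max\{|g(x)|:x\in I\cap\frac aN\mathbb Z\}$ is $N$-negligible for some fixed $a>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For each compact $Q\subset\Omega$, the two-constants theorem provides a compact $Q'\subset\Omega$ and $\theta\in(0,1)$, independent of $g$, with $\sup_Q|g|\le(\sup_I|g|)^\theta(\sup_{Q'}|g|)^{1-\theta}$.

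(ii) Let $x_*$ be the midpoint of $I$, and let $\Omega$ contain the disc $|x-x_*|\le R$. For a small $\eta>0$, interpolate $g$ at the $L=\lfloor\eta N\rfloor$ sample points nearest to $x_*$. On $|x-x_*|\le a\eta$, the interpolating polynomial is at most $(4\eta N)^{L-1}/(L-1)!\le e^{4\eta N}$ times the largest sample. By Hermite's formula the remainder there is at most $e^{o(N)}(4a\eta/R)^L$. Both are $N$-negligible if $\eta$ is small enough, and (i) applies.
\end{proof}

\subsection{A functional equation}
Suppose that Theorem~\ref{F2} is false. Then there is a sequence of counterexamples with $n\to\infty$ and $\delta\to0$, and all asymptotic notation will refer to it. Put
\[
\alpha=2^{1-n}\chi(2),\qquad u_k=\nabla^n\chi(k)\quad(1\le k\le n),\qquad \beta_k=2^{-n}\binom nk,\qquad k'=k-\frac n2,
\]
and $u_k=0$ for all other $k$. Then $e^{-o(n)}\le|\alpha|\le2$, and at most $r$ of the $u_k$ are non-zero, where $1\le r=o(n)$. Let $P$ be the polynomial of degree less than $n$ that agrees with $\chi$ on $J$, and let $A(x)=\chi(2)P(x)-P(2x)$. Since $P(1)=1$ and $P$ is not a power of $x$, we have $A\ne0$. Also
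\begin{equation}\label{three}
P(3m)=\chi(3)P(m)\qquad(m\in\mathbb Z,\ |m|<n/6).
\end{equation}

We first compute $A$. Let $T(x)=(x+1)\cdots(x+n-1)/(n-1)!$. On the integers, let $T^+$ equal $T$ on $[0,\infty)$ and $0$ elsewhere, and let $T^-=T^+-T$. Then $\sum T^+(m)z^m=(1-z)^{-n}$, so $\nabla^nT^\pm$ is the indicator function of $\{0\}$. For $m\in J$, we have $T^+(m-l)=0$ if $l>n/2$, and $T^-(m-l)=0$ if $l\le n/2$. Comparing $n$-th differences and values on $J$ gives
\[
\chi(m)=P(m)+\sum_{k>n/2}u_kT^+(m-k)+\sum_{k\le n/2}u_kT^-(m-k)\qquad(-n<m\le n).
\]
The identity $(1-z)^{-n}=(1+z)^n(1-z^2)^{-n}$ shows that $T^+(2m-k)=\sum_l\binom n{2l-k}T^+(m-l)$. The same then holds for the polynomial $T$, and so for $T^-$. Since $A(m)=\chi(2m)-P(2m)$ on $J$, we obtain, first on $J$ and hence identically,
\begin{equation}\label{A}
A(x)=2^{n-1}\sum_lE_{n-2l}\,T(x-l),\qquad
E_j=\begin{cases}\ \ 2\sum_{k>n/2}u_k\beta_{k+j},&j\ge0,\\[2pt] -2\sum_{k\le n/2}u_k\beta_{k+j},&j<0.\end{cases}
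\end{equation}
In the rest of this section $j$ runs over the integers of the same parity as $n$. Note that $E_j=0$ for $|j|>n/2$. Multiplying $P$, $A$ and all $u_k$ by one constant, which preserves \eqref{three} and \eqref{A}, we arrange that
\begin{equation}\label{norm}
\max_j|E_j|=1.
\end{equation}
We shall contradict \eqref{norm}. Define
\[
S(w)=\frac{\sinh(w/2)}{w/2}=\prod_{m\ge1}\Big(1+\frac{w^2}{4\pi^2m^2}\Big),\qquad E(w)=\sum_jE_je^{jw},\qquad b(w)=\frac{E(w)}{S(2w)^n}.
\]
Then $S(2w)=S(w)\cosh(w/2)$, and $b(w)=\sum b_sw^s$ is holomorphic for $|w|<\pi$. From $T(x)=\Res_{w=0}e^{xw}(1-e^{-w})^{-n}$ we get $A(x)=2^{n-1}\Res_{w=0}b(w/2)w^{-n}e^{xw}$. Define the first $n$ coefficients of a series $p(w)=\sum p_sw^s$ by
\begin{equation}\label{res}
P(x)=\Res_{w=0}\,p(w)w^{-n}e^{xw}.
\end{equation}
The definition of $A$ then says that $(\alpha2^s-1)p_s=b_s$ for $s<n$. We use this equation to define $p_s$ for $s\ge n$. Thus $p$ is holomorphic for $|w|<2\pi$, and
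\begin{equation}\label{FE}
\alpha p(2w)-p(w)=b(w).
\end{equation}

\subsection{Estimates for the right side}
Call $k$ \emph{interior} if $2r\le k\le n-2r$. Apply Theorem~\ref{F1}(ii) to the two sums defining $E_j$, using the $r$ values of $j$ in $[0,2r)$ for the first and those in $[-2r,0)$ for the second. With \eqref{ratio} and \eqref{norm}, this gives
\begin{equation}\label{u}
|u_k|\beta_k\le e^{o(n)}\qquad\text{uniformly for interior $k$.}
\end{equation}
In \eqref{A} we always have $\beta_{k+j}\le\beta_k$, so the interior $k$ contribute at most $e^{o(n)}$ to each $E_j$. By \eqref{norm}, the total contribution of the other $k$ is also at most $e^{o(n)}$, and it vanishes for $|j|\ge2r$.

Let $\nu=\lfloor n/2\rfloor$. By log-concavity, $\beta_{k+j}/\beta_k\le\beta_{\nu+j}/\beta_\nu$ for the pairs $k,j$ in \eqref{A}. Also $\beta_{\nu+j}=e^{-o(n)}$ for $|j|<2r$. Hence $|E_j|\le e^{o(n)}\beta_{\nu+j}$ for all $j$, and
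\[
\sum_j|E_j|e^{j\sigma}\le e^{o(n)}\cosh^{n+1}(\sigma/2)\qquad(\sigma\in\mathbb R).
\]
From now on $\sigma=\Re w$. In the sector $\Sigma_0=\{|\Im w|<\sigma/4\}$ we have $\Re w^2\ge\frac{15}{16}\sigma^2$, so the product formula gives $|S(2w)|\ge S(2\sigma)^{15/16}$. Moreover $S(2\sigma)=\prod_{d\ge1}\cosh(\sigma/2^d)\ge\cosh^{4/3}(\sigma/2)$, because $\cosh^4(y/2)\ge\cosh y$. Therefore, uniformly on $\Sigma_0$,
\begin{equation}\label{b1}
|b(\pm w)|\le|S(2w)|^{-n}\sum_j|E_j|e^{\pm j\sigma}\le e^{o(n)}\cosh^{-n/5}(\sigma/2).
\end{equation}

We need a finer estimate for $|w|\le1$. Let
\[
I_\sigma=\begin{cases}\{k>n/2:\ \beta_{k+1}e^{\sigma}>\beta_k\},&\sigma\ge0,\\ \{k\le n/2:\ \beta_{k-1}e^{-\sigma}>\beta_k\},&\sigma<0,\end{cases}
\qquad U_\sigma(w)=\sum_{k\in I_\sigma}u_ke^{-k'w}.
\]
The elements of $I_\sigma$ lie between $n/2$ and the peak of the unimodal sequence $\beta_ke^{k'\sigma}$, and they are interior. For them $\beta_ke^{k'\sigma}\ge e^{-o(n)}$, so \eqref{u} gives $|U_\sigma(w)|\le e^{o(n)}$.

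Suppose $\sigma\ge0$, and insert \eqref{A} in $E(w)$. For $k\in I_\sigma$, rewrite the coefficient of $u_k$ by the binomial theorem as
\[
2\sum_{j\ge0}\beta_{k+j}e^{jw}=e^{-k'w}\big(\cosh^n(w/2)+(-1)^k\sinh^n(w/2)\big)-2\sum_{j<0}\beta_{k+j}e^{jw}.
\]
After this, every term $\beta_{k+j}e^{jw}$ that remains has modulus at most $\beta_k$, by unimodality. We also have $|\sinh(w/2)|\le1$, and the $k$ that are not interior contribute $e^{o(n)}$ in total. The case $\sigma<0$ is symmetric. Thus, with the sign of $\sigma$,
\begin{equation}\label{dec}
E(w)=\pm\cosh^n(w/2)\,U_\sigma(w)+O(e^{o(n)})\qquad(|w|\le1).
\end{equation}
In particular,
\begin{equation}\label{b2}
|b(w)|\le e^{o(n)}\max\big(|S(w)|^{-n},|S(2w)|^{-n}\big)\qquad(|w|\le1).
\end{equation}

\subsection{The dilation by 3}
Put $\Theta(w)=\sup_{d\ge0}|S(2^{-d}w)|^{-1}$ and $\Sigma=\{0<|w|<1,\ |\arg w|<\pi/4\}$. By the product formula, $1\le\Theta(w)\le e^{|w|^2/20}$ for $|w|\le2$, and $\Theta=1$ on $\Sigma$.

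\begin{lemma}\label{L2}
Along a subsequence, there are holomorphic functions $q_\pm$ on the slit discs $\{0<|w|<1,\ |\arg(\pm w)|<\pi\}$ such that:
\begin{enumerate}
\item[(i)] $\alpha q_\pm(2w)-q_\pm(w)=b(w)$, and $|q_\pm|\le e^{o(n)}\Theta^n$ locally uniformly;
\item[(ii)] $q_+-q_-$ is moderate on the upper half disc;
\item[(iii)] $q_\pm$ is negligible on $\pm\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} One of the numbers $\alpha2^s-1$ may be very small, and we first remove its effect. Choose $z$ with $\alpha2^z=1$ and $|\Im z|\le\pi/\log2$. Then $\Re z\ge-1$ and $z=o(n)$. Let $s_0$ be a non-negative integer nearest to $z$. From $(2^{s-z}-1)p_s=b_s$ we get, with absolute constants, $p_s=O(|b_s|)$ for $s\ne s_0$, and $(z-s_0)p_{s_0}=O(|b_{s_0}|)$.

Let $\Omega$ be the part $0<|w|<1$ of the Riemann surface of the logarithm. On $\Omega$, the function $p^*(w)=p(w)-p_{s_0}w^z$ satisfies \eqref{FE}. For fixed $\eta<1/2$, \eqref{b2} and Cauchy's estimate give $|b_s|\le e^{\eta^2n+o(n)}(2\eta)^{-s}$. Since $\eta$ is arbitrary and $s_0=o(n)$, it follows that $p_{s_0}(w^{s_0}-w^z)$ is moderate on $\Omega$. It also follows that $|p^*(w)|\le e^{\eta^2n+o(n)}$ locally uniformly for $0<|w|\le\eta$. A bounded number of applications of \eqref{FE} and \eqref{b2} gives $|p^*|\le e^{o(n)}(e^{\eta^2n}+\Theta^n)$ on any compact subset of $\Omega$. Letting $\eta\to0$, we get
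\begin{equation}\label{pstar}
|p^*|\le e^{o(n)}\Theta^n\qquad\text{locally uniformly on }\Omega.
\end{equation}

By \eqref{b1}, the series in $F(w)=p^*(w)+\sum_{d\ge0}\alpha^db(2^dw)$ is negligible on $\Sigma_0$. We have $\alpha F(2w)=F(w)$, and this extends $F$ to a moderate holomorphic function on all of $\Sigma_0$. As $w^{-z}F(w)$ has period $\log2$ in $\log w$, it has a Fourier expansion, and
\begin{equation}\label{four}
F(w)=\sum_{l\in\mathbb Z}\gamma_lw^{z_l},\qquad z_l=z+\frac{2\pi il}{\log2},\qquad|\gamma_l|\le e^{o(n)-2|l|}.
\end{equation}
The bound holds because $(2\pi/\log2)\arctan(1/4)>2$.

\emph{Step 2.} We transfer \eqref{three} to $F$. Let $\widetilde P(y)=e^{-n}y^{n-1}P(n/y)$. By \eqref{res}, for $0<y\le1/4$,
\[
\widetilde P(y)=\int_{-\pi}^{\pi}p(ye^{i\theta})\kappa(\theta)\,d\theta,\qquad \kappa(\theta)=\frac1{2\pi}\exp\big(n(e^{i\theta}-1)-i(n-1)\theta\big).
\]
Here $|\kappa|\le1$, and $|\kappa|\le e^{-n/201}$ for $1/10\le|\theta|\le\pi$, whereas $\Theta^n\le e^{n/320}$. Hence there is a constant $a$, of unrestricted size, such that $\widetilde P(y)-ay^z-G(y)$ is negligible on $(0,1/4]$, where
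\[
G(y)=\int_{-1/10}^{1/10}F(ye^{i\theta})\kappa(\theta)\,d\theta=\sum_l\gamma_l\kappa_ly^{z_l},\qquad\kappa_l=\int_{-1/10}^{1/10}e^{iz_l\theta}\kappa(\theta)\,d\theta .
\]
The function $G$ is holomorphic and moderate for $|\arg y|<1/10$.

Let $m$ be a positive integer and $y=n/(2m)$. In \eqref{A} only $l\le n$ occur, and for these $T(m-l)=T^+(m-l)\le e^{2y(m-l)}(1-e^{-2y})^{-n}$. Therefore
\[
|\alpha\widetilde P(2y)-\widetilde P(y)|=e^{-n}y^{n-1}|A(m)|\le\frac1{2y}S(2y)^{-n}\sum_j|E_j|e^{jy}.
\]
By \eqref{b1}, this is uniformly negligible for such $y$ in a compact subset of $(0,\infty)$. Put $\mu=3^{1-n}\chi(3)$. For $n/7<m<n/6$, \eqref{three} says that $\widetilde P(n/(3m))=\mu\widetilde P(n/m)$. Halve both arguments five times, using the last estimate. We find that, for a suitable constant $a'$,
\[
H(y)=\frac{G(y)-\mu G(3y)}{1+|\mu|}+a'y^z
\]
is uniformly negligible at the points $y=n/(96m)$, where $3y<1/4$. Any one of these points shows that $|a'|\le e^{o(n)}$, so $H$ is moderate. By Lemma~\ref{L1}(ii), applied to $H(1/x)$ with $I=[14,15]$, the function $H$ is negligible. Taking Fourier coefficients, we get a fixed $c>0$ with
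\begin{equation}\label{coef}
|\gamma_l\kappa_l|\,e_l\le e^{-cn}\quad(l\ne0),\qquad\text{where }e_l=\frac{|1-\mu3^{z_l}|}{1+|\mu|}.
\end{equation}

\emph{Step 3.} Let $\eta>0$ be small and fixed, and let $|l|\le\eta n$. Hankel's formula, on the contour formed by the unit circle and two rays along the negative axis, gives
\[
\kappa_l=\frac{e^{-n}n^{n-1-z_l}}{\Gamma(n-z_l)}+O\big(e^{\pi|z_l|-n/201}\big).
\]
So $|\kappa_l|\ge e^{-O(\eta n)}$ by Stirling's formula. A positive power of $3$ differs from each power of $2$ by at least $1$, and hence $|3^{z_l}-3^{z_{l'}}|\ge|3^z|\,3^{-|l-l'|}$ for $l\ne l'$. Also
\[
e_l+e_{l'}\ge\frac{|3^{z_l}-3^{z_{l'}}|}{1+|3^z|}
\]
by the triangle inequality. Thus $e_l\ge e^{-O(\eta n)}$ for all $|l|\le\eta n$ with at most one exception. The implied constants are absolute. For small enough $\eta$, \eqref{four} and \eqref{coef} now show that $\sum_{l\ne0,l_0}|\gamma_l|$ is negligible, for some $l_0$ with $0<|l_0|\le\eta n$.

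Pass to a subsequence on which $l_0/n$ converges. If the limit is not $0$, then $\gamma_{l_0}$ is negligible by \eqref{four}, and we put $h(w)=\gamma_0w^z$. Otherwise we put $h(w)=\gamma_0w^z+\gamma_{l_0}w^{z_{l_0}}$. In both cases $h$ is moderate on $\Omega$ and $\alpha h(2w)=h(w)$. So $q_+=p^*-h$ satisfies (i). It is moderate on $\Sigma$ and negligible on $(0,1)$, and Lemma~\ref{L1}(i) gives (iii).

All the facts used above are preserved when $P(x)$, $E_j$, $p(w)$ are replaced by $(-1)^{n-1}P(-x)$, $E_{-j}$, $p(-w)$. This produces $q_-$. Both $q_+$ and $q_-$ differ from $p(w)-p_{s_0}w^{s_0}$ by moderate functions, which proves (ii).
\end{proof}

\subsection{The end of the proof of Theorem~\ref{F2}}
We magnify a neighborhood of the origin. Put $w=\eps\zeta$ with $0<|\zeta|<10$, and $N=\eps^2n$. In the terms $N$-moderate and $N$-negligible, and in $o(N)$, we now let first $n\to\infty$ and then $\eps\to0$. Lemma~\ref{L1}(i) holds in this sense with the same proof. Every factor $e^{o(n)}$ is $e^{o(N)}$, and
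\[
|S(w)|^n=e^{N\Re\zeta^2/24+o(N)},\qquad|\cosh(w/2)|^n=e^{N\Re\zeta^2/8+o(N)}.
\]
Define $C_\pm(\zeta)=S(w)^nq_\pm(w)$ for $|\arg(\pm\zeta)|<3\pi/4$. Both domains contain the sector $V=\{\pi/4<\arg\zeta<3\pi/4\}$. By Lemma~\ref{L2}(ii), $C_+-C_-$ is $N$-negligible on $V$.

\emph{The functions $C_\pm$ are $N$-moderate.} Let $\zeta$ range over a compact subset of $\{|\arg\zeta|<\pi/4\}$, and choose $D$ with $1/4<|2^Dw|\le1/2$. Then
\[
q_+(w)=\alpha^Dq_+(2^Dw)-\sum_{d=0}^{D-1}\alpha^db(2^dw).
\]
The points $2^Dw$ stay in a compact subset of $\Sigma$ that does not depend on $\eps$. So the first term is at most $e^{-cn}$ for large $n$, with $c>0$ independent of $\eps$. Since $|S|$ increases along rays in this sector, \eqref{b2} bounds the terms with $d\ge1$ by $e^{o(n)}|S(2w)|^{-n}$. It follows that
\begin{equation}\label{CE}
C_+(\zeta)+\cosh^{-n}(w/2)E(w)\quad\text{is $N$-negligible for }|\arg\zeta|<\pi/4 .
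\end{equation}
By \eqref{dec}, $C_+$ is $N$-moderate in that sector. On its whole domain, Lemma~\ref{L2}(i) gives
\[
|C_+(\zeta)|\le\exp\big(N\max(\Re\zeta^2,0)/24+o(N)\big).
\]
Use the first bound where $\Re\zeta^2\ge\eta$ and the second elsewhere, and let $\eta\to0$. This proves the assertion for $C_+$, and $C_-$ is treated in the same way.

\emph{Near $\pm1$ they are short exponential sums.} Let $|\zeta-1|<1/2$, so that $\sigma>\eps/2$. The sequence $\beta_ke^{k'\eps/2}$ has sum $\cosh^n(\eps/4)$ and peaks at $k_1=1+\max I_{\eps/2}$. For $k\in I_\sigma\setminus I_{\eps/2}$ we thus have
\[
\beta_ke^{k'\sigma}\ge\beta_{k_1}e^{k_1'\sigma}\ge\frac{\cosh^n(\eps/4)}{n+1}.
\]
By \eqref{u}, $U_\sigma(w)-U_{\eps/2}(w)$ is $N$-negligible. Combining this with \eqref{dec} and \eqref{CE}, and arguing likewise near $-1$, we find that
\begin{equation}\label{CU}
C_\pm(\zeta)\pm U_{\pm\eps/2}(w)\quad\text{is $N$-negligible for }|\zeta\mp1|<1/2 .
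\end{equation}

\emph{The terms of these sums are $N$-negligible.} Take $k_0\in I_{\eps/2}$, and consider the differential operator
\[
Z=\prod_{k\ne k_0,\ u_k\ne0}\frac{d/dw+k'}{k-k_0}.
\]
It sends $U_{\eps/2}$ to $u_{k_0}e^{-k_0'w}$ and annihilates $U_{-\eps/2}$. It has $r_1\le r$ factors, and $\prod|k-k_0|\ge r_1!/2^{r_1}$. Fix a small $\eta>0$, and apply Cauchy's estimate once for each factor, on $\zeta$-discs of radius $\eta/n$. This bounds $|Zg|$ at a point by $(4n/(\eta\eps))^r/r!=e^{o(n)}$ times the supremum of $|g|$ on the disc of radius $\eta$ about it. So $Z$ preserves $N$-moderate and $N$-negligible holomorphic functions, uniformly in $k_0$.

By \eqref{CU}, $ZC_-$ is $N$-negligible near $-1$, and so on $V$, by Lemma~\ref{L1}(i). Then $ZC_+$ is $N$-negligible on $V$, and so near $1$. By \eqref{CU} again, $u_{k_0}e^{-k_0'w}$ is $N$-negligible for $|\zeta-1|<1/2$, uniformly in $k_0\in I_{\eps/2}$. Exchanging the two sides gives the same near $-1$ for $k_0\in I_{-\eps/2}$.

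\emph{The contradiction.} It now follows from \eqref{CU} that $C_+$ is $N$-negligible near $1$, and hence on its whole domain. Therefore
\[
E(w)=\alpha C_+(2\zeta)-\cosh^n(w/2)\,C_+(\zeta)
\]
is $N$-negligible for $\zeta\in[i,2i]$. Fix a sufficiently small $\eps$. Then $E$ is negligible on $[i\eps,2i\eps]$. For large $n$ the set $I_{\eps/2}\cup I_{-\eps/2}$ contains all $k$ with $|k'|\le\eps n/10$, and we have shown that $u_ke^{-\eps|k'|}$ is uniformly negligible on it. So there are fixed $\eta,c>0$ with $|u_k|\le e^{-cn}$ whenever $|k'|\le\eta n$.

For $|k'|>\eta n$, the terms of \eqref{A} satisfy $\beta_{k+j}\le\beta_ke^{-4\eta|j|}$. With \eqref{u} and the remark after it, this gives $|E_j|\le e^{o(n)}(e^{-cn}+e^{-4\eta|j|})$. As only $|j|\le n/2$ occur, $E$ is moderate on a fixed strip about the imaginary axis. By Lemma~\ref{L1}(i), it is negligible on $[0,2\pi i]$. Its Fourier coefficients $E_j$ then tend to $0$ uniformly, contrary to \eqref{norm}. \qed

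\section{The proof of the upper bounds}\label{S3}

The following proposition passes from characters to functions.

\begin{proposition}\label{P1}
Let $j\ge1$, and let $\mathcal F$ be a finite set of pairs $(l,k)$ with $l\ge j$. Suppose that no character with $2^{j-1}<|\chi(2)|\le2^j$ has $\nabla^l\chi(k)=0$ for all $(l,k)\in\mathcal F$. If $f$ is $j-1$ times Peano differentiable at $x_0$, and $\mathscr D_{l,k}f(x_0)$ exists for all $(l,k)\in\mathcal F$, then $f$ is $j$ times Peano differentiable at $x_0$.
\end{proposition}

\begin{proof}
We may assume that $x_0=0$, $f(0)=0$ and $f(h)=o(h^{j-1})$. Let $\mathcal G$ be the multiplicative group generated by $-1$, $2$ and the primes dividing the non-zero nodes. Its group algebra acts on functions of $h\ne0$ through the dilations $(\tau_mf)(h)=f(mh)$. We have $D_{l,k}(h)(f)=(d_{l,k}f)(h)$ for an element $d_{l,k}\in\mathbb C[\mathcal G]$ whose value at a character $\chi$ is $\nabla^l\chi(k)$.

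If $d_{j,k}f=L_kh^j+o(h^j)$ for $k=k_1,k_2$, then $d_{j,k_1}d_{j,k_2}f=j!L_{k_2}h^j+o(h^j)$. By commutativity, $L_{k_1}=L_{k_2}$. So, after a multiple of $h^j$ is subtracted from $f$, all $d_{l,k}$ with $(l,k)\in\mathcal F$ lie in the ideal $\mathfrak a=\{d:df=o(h^j)\}$.

Every homomorphism $\mathcal G\to\mathbb C^*$ comes from a character. The values $\chi(2)$ on the common zeros of the $d_{l,k}$ form a constructible subset of $\mathbb C$, by Chevalley's theorem. This set misses an annulus, so it is finite. By the Nullstellensatz, $\mathfrak a$ contains a finite, possibly empty, product of factors $\tau_2-\lambda$, each with $|\lambda|\le2^{j-1}$ or $|\lambda|>2^j$.

These factors can be removed one at a time, by results of \cite{F} whose proof we recall. Let $g(h)=o(h^{j-1})$ and $e(h)=g(2h)-\lambda g(h)=o(h^j)$. If $|\lambda|\le2^{j-1}$, then $g(h)=\sum_{s\ge1}\lambda^{s-1}e(h/2^s)=o(h^j)$. If $|\lambda|>2^j$, let $M_s$ be the supremum of $|g(h)/h^j|$ for $2^{-s-1}<|h|\le2^{-s}$. It is finite for large $s$, and $M_{s+1}\le2^j|\lambda|^{-1}M_s+o(1)$, so $M_s\to0$. In both cases $g(h)=o(h^j)$. We conclude that $f(h)=o(h^j)$.
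\end{proof}

Fix $\delta$ as in Theorem~\ref{F2}. Call a character \emph{bad} if $2^{(1-\delta)n}\le|\chi(2)|\le2^n$ and $\chi$ does not agree on $J$ with any power $m^j$, $j<n$. Call $K\subset\{1,\dots,n\}$ \emph{rigid} if no bad character has $\nabla^n\chi(k)=0$ for all $k\in K$. By Proposition~\ref{P1} with $j=n$, a rigid set is $n$-sufficient when $n$ is large. So Theorem~\ref{T1}(i) follows from the next result.

\begin{proposition}\label{P2}
If $C$ is a large enough constant and $n$ is large, then all but a proportion at most $e^{-n/\log n}$ of the subsets of $\{1,\dots,n\}$ with $L=\lceil Cn/\log n\rceil$ elements are rigid.
\end{proposition}

\begin{proof}
Every positive integer $m\le n$ is a product of at most three factors, each prime or at most $\sqrt n$. To see this, multiply its prime factors one by one, and single out the first that takes the product above $\sqrt n$. Represent a character by the point of $\mathbb C^d$ formed by its values at $-1$, at the primes up to $n$, and at the positive integers up to $\sqrt n$. Then $d\sim n/\log n$, and $\nabla^n\chi(k)=\Phi_k(\chi)$ for $1\le k\le n$, where $\Phi_k$ is a polynomial of degree at most $4$.

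We use B\'ezout's inequality \cite{H} in the following form. If $\Phi_k$ does not vanish identically on an irreducible affine variety $Y$, then the components of $Y\cap\{\Phi_k=0\}$ have dimension $\dim Y-1$, and their degrees add up to at most $4\deg Y$.

Choose $k_1,\dots,k_L$ independently and uniformly in $\{1,\dots,n\}$. Suppose that a bad $\chi$ is a zero of all the $\Phi_{k_s}$. Let $Y_0=\mathbb C^d$, and let $Y_s$ be a component of $Y_{s-1}\cap\{\Phi_{k_s}=0\}$ containing $\chi$. The set $I$ of those $s$ with $Y_s\ne Y_{s-1}$ has $t\le d$ elements. Given $I$ and $(k_s)_{s\in I}$, there are at most $4^t$ candidates for $Y_L$.

In each candidate that contains a bad character, fix one. If that candidate is $Y_L$, then all $\Phi_{k_s}$ with $s\notin I$ vanish at the fixed character. By Theorem~\ref{F2}, this has conditional probability at most $(1-\delta)^{L-t}$. Hence $\{k_1,\dots,k_L\}$ fails to be rigid with probability at most
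\[
\sum_{t\le d}\binom Lt4^t(1-\delta)^{L-t}\le\Big(\frac{4eL}d\Big)^d(1-\delta)^{L-d}\le e^{-n/\log n},
\]
if $C$ is large. Completing this set at random to $L$ distinct elements gives a uniformly distributed subset, and preserves rigidity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The sets in (i) are rigid by Theorem~\ref{F2}. For (ii), put $b=\lceil(1-\delta/2)n\rceil$. The $D_k$ with $\lceil n/2\rceil\le k\le b$ are linearly independent. Their number is the dimension of the space of differences of order at least $n$ with integer nodes in $[-\lfloor n/2\rfloor,b]$, so they span it. Thus $\mathscr D_{n,k}f(x_0)$ exists for $\lceil n/2\rceil\le k\le b$. Since
\begin{equation}\label{refl}
D_{n,n-k}(h)=(-1)^nD_{n,k}(-h),
\end{equation}
it exists for $n-b\le k\le b$. At most $2(n-b)\le\delta n$ values of $k$ are missing, and (i) applies.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{T2}]
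Let $n$ be large, let $n_1=\lceil(1-\delta)n\rceil$, and let $K$ be a rigid set with $O(n/\log n)$ elements. Take $M(n_1)$ GGR derivatives that characterize $n_1$ times Peano differentiability. Add the $\mathscr D_{n,k}$ with $k\in K$, and the single derivative $\mathscr D_{j,\lceil j/2\rceil}$ for each $j$ with $n_1<j<n$. The nodes of these last derivatives lie in $J$.

Let $n_1<j\le n$, and let $\chi$ satisfy $2^{j-1}<|\chi(2)|\le2^j$ and $\nabla^n\chi(k)=0$ for $k\in K$. By rigidity, $j<n$ and $\chi(m)=m^j$ on $J$. Then $\nabla^j\chi(\lceil j/2\rceil)=j!\ne0$. So Proposition~\ref{P1} applies successively for $j=n_1+1,\dots,n$, and
\[
M(n)-n\le M(n_1)-n_1+O(n/\log n).
\]
Iterate this until the order is bounded, and then use the GGR Theorem. The orders decrease geometrically, so the error terms add up to $O(n/\log n)$.
\end{proof}

\section{The proof of the lower bounds}\label{S4}

\begin{proposition}\label{P3}
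For each $B\ge1$ there is $c>0$ such that the following holds for large $n$. If $K$ is a non-empty set of at most $cn/\log n$ integers in $[n/2,Bn]$, then there is an even character $\chi$ with $|\chi(m)|=|m|^n$ for all $m$, and $\nabla^n\chi(k)=0$ for all $k\in K$.
\end{proposition}

\begin{proof}
\emph{The constants.} Put $\eta=1/(100B)$, and fix $\rho\in(0,1/20]$ with $(1-5\rho)(\rho/e)^\rho\ge e^{-\eta/20}$. Let $\mathcal P$ be the set of primes in $[n/10,Bn]$. Given $t$ and $\gamma\in(0,1)$, call two consecutive primes $p<p'$ of $\mathcal P$ \emph{aligned} if $|\sin(t\log(p'/p))|<\gamma$. Since $\log(p'/p)\ge1/(Bn)$, this happens for a proportion $O(B\gamma)$ of the $t\in[0,n/100]$. We can therefore fix $\gamma=\gamma(B)$, and then choose $t\in[0,n/100]$, so that at most $\rho n/(4\log n)$ pairs are aligned. Put $c=\gamma\rho/40$ and $r=\lfloor cn/\log n\rfloor$.

\emph{An approximate solution.} For $\theta\in\mathbb R^{\mathcal P}$, let $\chi_\theta$ be the even character obtained from $|m|^{n+it}$ by multiplying its value at each $p\in\mathcal P$ by $e^{i\theta_p}$. For large $n$, a non-zero node has at most one prime factor in $\mathcal P$, counted with multiplicity. Let $W_k=\max_{m\ge1}\binom n{k-m}m^n$, and define $G:\mathbb R^{\mathcal P}\to\mathbb C^K$ by
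\[
G_k(\theta)=\frac{(-1)^k\nabla^n\chi_\theta(k)}{W_k}=\frac1{W_k}\sum_{m\ge1}(-1)^m\Big[\binom n{k-m}+\binom n{n-k-m}\Big]\chi_\theta(m).
\]
As $k\ge n/2$, the second binomial coefficient is at most the first. So, in Euclidean norms, the second derivative of $G$ is bounded by a fixed power of $n$.

Taking $m=k-\lfloor n/4\rfloor$ and using Stirling's formula, we get $W_k\ge(0.438\,n)^n$. The function $|x|^{n+it}$ has a Lipschitz derivative of order $n-1$, and its $n$-th derivative is bounded by $\prod_{j=1}^n(j+n/100)\le(0.39\,n)^n$. This also bounds its $n$-th differences with step $1$. Hence
\begin{equation}\label{G0}
|G(0)|\le e^{-n/10}.
\end{equation}

\emph{The derivative $G'(0)$ has a right inverse of norm at most $e^{n/50}$.} By duality, it suffices to find, for any complex numbers $a_k$ with $\max_{k\in K}|a_k|=1$, a prime $p\in\mathcal P$ such that
\begin{equation}\label{goal}
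\Big|\frac{\partial}{\partial\theta_p}\Re\sum_ka_kG_k(0)\Big|=\Big|\Im\sum_{s\ge1}(-1)^sv(sp)(sp)^{n+it}\Big|\ge e^{-n/60},
\end{equation}
where $v(m)=\sum_ka_kW_k^{-1}\big[\binom n{k-m}+\binom n{n-k-m}\big]$. Theorem~\ref{F1} applies to $v$, with $2r$ in place of $r$.

For $m\ge1$ let $\omega(m)=\max_k|a_k|W_k^{-1}\binom n{k-m}m^n$. Then $\max\omega=1$ and $|v(m)|m^n\le2r\omega(m)$. Let $m_*$ maximize $\omega(m)e^{\eta m}$, and let $k_0$ attain the maximum defining $\omega(m_*)$. Since $m_*\le Bn$, we have $\omega(m_*)\ge e^{-n/100}$. Thus $(2m_*)^n\ge e^{-n/100}W_{k_0}$, which gives $m_*\ge n/5$.

Choose a block $I\subset[k_0-n,k_0]$ of $\lfloor\rho n\rfloor$ consecutive integers containing $m_*$. Then $I\subset[n/10,Bn]$. By \eqref{ratio} and the choice of $\rho$, the values of $\binom n{k_0-m}m^n$ on $I$ are at least $e^{-\eta n/20}$ times its value at $m_*$. The coefficient of $\binom n{k_0-m}$ in $v$ is $a_{k_0}/W_{k_0}$, or twice this if $k_0=n/2$. By Theorem~\ref{F1}(ii), all but fewer than $2r$ primes $p\in I$ satisfy
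\begin{equation}\label{reg}
|v(p)|p^n\ge e^{-\eta n/20-o(n)}\omega(m_*).
\end{equation}
Call these primes \emph{regular}. For $p\in I$ and $s\ge2$ we have $sp-m_*\ge n/10$, so $\omega(sp)\le e^{-\eta n/10}\omega(m_*)$. At a regular prime, the terms with $s\ge2$ in \eqref{goal} therefore add up to $o(|v(p)|p^n)$. In view of \eqref{reg}, the inequality \eqref{goal} holds at any regular prime with
\[
|\sin\arg(p^{it}v(p))|\ge\gamma/3 .
\]

Suppose that there is no such prime. By the prime number theorem, $I$ contains $(1+o(1))\rho n/\log n$ primes. So it contains at least $\rho n/(2\log n)$ pairs of consecutive primes that are both regular and are not aligned. For each such pair, $|\sin(\arg v(p')-\arg v(p))|\ge\gamma/3$. If $\phi$ is uniformly distributed in $[0,2\pi]$, then $\Re(e^{i\phi}v)$ has opposite signs at $p$ and $p'$ with probability at least $\gamma/(3\pi)>\gamma/10$. For some $\phi$, this real sequence has at least $\gamma\rho n/(20\log n)\ge2r$ sign changes. This contradicts Theorem~\ref{F1}(i), and proves \eqref{goal}.

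\emph{An exact solution.} Let $Y$ be the real linear right inverse just obtained. On the ball $|\xi|\le2e^{-n/10}$ of $\mathbb C^K$, the map $\xi\mapsto\xi-G(Y\xi)$ has derivative $(G'(0)-G'(Y\xi))Y$, of norm at most $n^{O(1)}e^{n/25-n/10}\le1/2$. By \eqref{G0}, it is a contraction of this ball into itself. Its fixed point has $G(Y\xi)=0$, and we take $\chi=\chi_{Y\xi}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(ii)]
Take $x_0=0$. By \eqref{refl}, and after replacing $B$ by $B+1$, we may assume that the given set $K$ is non-empty and lies in $[n/2,Bn]$. Let $\chi$ be as in Proposition~\ref{P3}. By Kronecker's theorem there are real numbers $t_l$ with $|m|^{n+it_l}\to\chi(m)$ as $l\to\infty$, for every non-zero node $m$. Let $\varphi$ be a smooth function supported in $[0,1]$ with $\varphi(1/2)=1$. Define $g(0)=0$ and
\[
g(x)=\sum_{l\ge1}\varphi\Big(\frac{\log(1/|x|)-l^2}{l}\Big)|x|^{n+it_l}\qquad(x\ne0).
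\]
The terms have disjoint supports. So $g$ is smooth away from $0$ and $g(x)=O(|x|^n)$. In particular, it is continuous and $n-1$ times Peano differentiable at $0$. It is not $n$ times Peano differentiable there, because $|g(x)/x^n|$ takes both values $0$ and $1$ in every neighborhood of $0$.

For small $h$, the points $mh$, with $m$ a non-zero node, meet the support of at most one term. Its index $l$ tends to infinity as $h\to0$, and its cutoff factor varies by $O(1/l)$ over these points. Hence, for $k\in K$,
\[
D_{n,k}(h)(g)=O(|h|^n)\,\nabla^n\chi(k)+o(h^n)=o(h^n).
\]
One of $\Re g$ and $\Im g$ is the required counterexample.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{T2}]
Consider a family of GGR derivatives of orders at most $n$ that characterizes $n$ times Peano differentiability. For $1\le j\le n$, let $f(x_0+h)$ be $h^j$ for rational $h$ and $0$ otherwise, as in the examples of \cite{CF}. This function has all GGR derivatives of orders other than $j$ at $x_0$, and it is not $j$ times Peano differentiable there. So the family has a member of each order $j<n$. The indices of its members of order $n$ form an $n$-sufficient set, since the derivatives of lower order exist for every $n-1$ times Peano differentiable function. By Theorem~\ref{T1}(ii), $M(n)\ge n-1+c_1n/\log n$.
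\end{proof}

\end{document}
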